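\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\topic}[1]{\par\bigskip\noindent\textbf{#1.} }

\begin{document}

\title{The confusion limit for overlapping galactic binaries in LISA data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LISA data analysis has to separate many galactic binaries whose signals overlap. In the first Mock LISA Data Challenge this was achieved at about $0.25$ sources per frequency bin, with a correlation above 95\% for the summed signal. We determine the largest density at which individual sources can be recovered. For a Poisson population with $p$ parameters per source, observed in the $A$ and $E$ channels with the narrow-band, low-frequency response, the limit is exactly $4/p$ sources per bin. This is $4/7$ for monochromatic binaries and $1/2$ when the frequency derivative is included. Below the limit, and at high enough signal-to-noise ratio (SNR), all but an arbitrarily small fraction of the sources can each be recovered with correlation $1-O({\rm SNR}^{-2})$. The SNR required does not grow with the number of sources. Above the limit, in a wide band, the accuracy of every method saturates however large the SNR. The value $4/7$ was known as a ceiling from parameter counting; here we prove that it is the true threshold. The result concerns the information in the data and does not supply a fast algorithm.
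\end{abstract}

\section{Introduction}

The first round of the Mock LISA Data Challenges (MLDC1) closed in December 2006~\cite{mldc}. For each of its nine data sets, some entry reached a correlation above 95\% with the true signal once phase ambiguities were allowed for. The most crowded set, Challenge 1.1.5, held 33 white dwarf binaries at $0.35$ per frequency bin. The best entry had a correlation of $0.963$ with the summed signal and matched 23 of the binaries in frequency, a recovered density of about $0.25$ per bin.

These figures do not tell us whether $0.25$ reflects the algorithms, the noise level or a limit of the measurement. Nor does a good fit to the sum show that the individual binaries are right. We therefore ask up to what density \emph{individual} binaries can be recovered with correlation as close to one as we please.

We consider data sets of the same type as the overlapping source challenges: randomly placed binaries in a band of $B$ frequency bins, embedded in Gaussian noise. The number of binaries is unknown and no minimum separation is imposed. Each binary has either the $p=7$ parameters of MLDC1 or the $p=8$ parameters of present-day global fits. We prove that there is a sharp transition at $4/p$ sources per bin. Section~\ref{overview} reviews earlier work, and Section~\ref{assessment} states and proves the result.

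\section{Overview of Earlier Approaches}\label{overview}

Table~\ref{limits} lists the densities that have been proposed or reached. The closest work is that of Crowder and Cornish~\cite{cc07}. They observed that a bin supplies four real numbers while a template has seven parameters, which puts a ceiling on the useful number of templates. Their algorithm recovered one source per four bins. They had earlier found numerically that Fisher matrix errors grow exponentially with the number of overlapping sources~\cite{cc04}, and analytic estimates of the error inflation were given in~\cite{robson}.

Modern global fits~\cite{glass,strub,erebor,deng,slotflow} recover thousands of binaries from a simulated Galaxy. For example, 78.3\% of the binaries classed as resolvable are recovered in~\cite{slotflow}. These pipelines are assessed by simulation. We know of no previous proof that the counting ceiling can be approached.

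\begin{table}
\caption{\label{limits}Densities of resolvable binaries, in sources per frequency bin.}
\begin{indented}
\item[]\begin{tabular}{lll}
\br
Work & Density & Basis\\
\mr
Hellings (see~\cite{cornish03}) & $1/3$ & counting, one channel\\
Kr\'olak and Tinto (see~\cite{cornish03}) & $\simeq2$ & Fisher volume estimate\\
Cornish~\cite{cornish03} & $\simeq1/8$ & information estimate, one channel\\
Crowder and Cornish~\cite{cc07} & $\le4/7$ & counting, two channels\\
MLDC1~\cite{mldc}, and~\cite{cc07} & $\simeq1/4$ & recovered from simulated data\\
This work, $p=7$ & $4/7$ & proved threshold at high SNR\\
This work, $p=8$ & $1/2$ & proved threshold at high SNR\\
\br
\end{tabular}
\end{indented}
\end{table}

Counting alone leaves three difficulties. The joint Fisher matrix might degenerate well below the ceiling. Distant catalogues might fit the data equally well. Finally, a wide band contains arbitrarily tight clusters, whose errors might spread to other sources through spectral leakage. The standard theorems of signal processing do not settle these points. The super-resolution guarantee of~\cite{candes} needs separated, unmodulated lines, and the dimension-counting thresholds of~\cite{wu} concern measurements that are random or freely designed.

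Several ideas in our proof are adapted from other fields. Proposition~\ref{dich} is a Poisson counterpart of the stationarity lemma for secant varieties~\cite{blomenhofer}. The passage from local to global uniqueness follows the strategy based on Terracini's lemma~\cite{chiantini,massarenti}. Estimating information by linearising one scale at a time is in the spirit of~\cite{hochman}, and our use of injected sources is related to the pinning argument of~\cite{montanari}.

\section{Assessment}\label{assessment}

We measure time in units of the observation time $T$ and remove a carrier frequency $f_0$. The two channels then form an element of $\cH=L^2([0,1];\mathbb{C}^2)$, which we treat as a real Hilbert space. The inner product and the correlation are
\begin{equation}
(u|v)={\rm Re}\int_0^1u^\dagger v\,\rmd t,\qquad C(u,v)=\frac{(u|v)}{\|u\|\,\|v\|}.
\end{equation}
Bin $k\in\mathbb{Z}$ carries four orthonormal vectors $e_{k,j}$, equal to $\rme^{2\pi\rmi kt}$ times a real orthonormal basis of $\mathbb{C}^2$.

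A binary has parameters $x=(\nu,\xi)$, where $\nu=(f-f_0)T$. The vector $\xi$ holds the ecliptic colatitude $\theta$ and longitude $\phi$, the amplitude $\mathcal{A}$, $\cos\iota$, the polarisation $\psi\in[0,\pi/2]$ and the phase $\phi_0\in[0,2\pi]$. For $p=8$ it also holds $\dot\nu=\dot fT^2$; for $p=7$ we set $\dot\nu=0$. It ranges over a compact box $\Xi$ on which $\mathcal{A}>0$, and we rescale this box to the unit cube. The waveform is
\begin{eqnarray}
h_x(t)=\rme^{\rmi\Phi}\left(9g(w),\;z^{-4}g(-3w)\right),\qquad z=\rme^{\rmi\Omega t},\quad w=z/\sqrt3,\label{wave}\\
\Phi=2\pi\nu t+\pi\dot\nu t^2+\beta\sin\theta\cos(\Omega t-\phi),\\
g(w)=\rme^{-2\rmi\phi}\Bigl[a_+\Bigl(w\cos\frac\theta2-\rme^{\rmi\phi}\sin\frac\theta2\Bigr)^4+a_-\Bigl(w\sin\frac\theta2+\rme^{\rmi\phi}\cos\frac\theta2\Bigr)^4\Bigr].\label{quartic}
\end{eqnarray}
Here $a_\pm=\mathcal{A}(1\pm\cos\iota)^2\rme^{\rmi(\phi_0\pm2\psi)}$, and $\Omega=2\pi T/{\rm yr}$ and $\beta=2\pi f_0\,{\rm AU}/c$ are arbitrary positive constants. In the interior of $\Xi$, the $a_\pm$ determine $(\mathcal{A},\iota,\psi,\phi_0)$.

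Up to normalisation and angle conventions, this is the usual low-frequency response~\cite{cutler} in the unitary basis $(A\pm\rmi E)/\sqrt2$, with the Doppler amplitude frozen at $f_0$. Indeed, these combinations contract the strain tensor twice with $\mathbf{m}_\pm=R_z(\Omega t)R_y(\pi/3)R_z(-\Omega t)(1,\pm\rmi,0)$. With $\mu(w)=(1-w^2,\rmi+\rmi w^2,-2w)$, one finds $\mathbf{m}_+=3\mu(w)/4$ and $\mathbf{m}_-=-z^{-2}\mu(-3w)/4$. Contracting $\mu(w)$ twice with the two circular polarisation tensors gives the two terms of~\eref{quartic}.

Let $\Pi$ be a Poisson process on $\mathbb{R}\times\Xi$ with intensity $\lambda(\xi)\,\rmd\nu\,\rmd\xi$, where $\lambda$ is Riemann integrable and independent of $\phi_0$. The source density is $\rho=\int\lambda\,\rmd\xi>0$ per bin. The key is the part $\Pi_B$ of $\Pi$ with $0\le\nu<B$, and the data are
\begin{equation}
d_\sigma=Y+\sigma n,\qquad Y=\sum_{y\in\Pi_B}h_y,
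\end{equation}
where $n$ is unit white noise on $\cH$. Each source has an SNR of order $1/\sigma$. An analysis may use $\lambda$, $\sigma$, $B$ and its own random numbers.

\begin{theorem}\label{main}
Let $p=7$ or $p=8$.

\noindent{\rm(a)} Suppose $\rho<4/p$. For every $\eta>0$ there are $K_\eta,\sigma_\eta>0$ with the following property. For all $\sigma\le\sigma_\eta$ and all integers $B\ge1$, some analysis returns a catalogue that can be partially paired, one to one, with the key so that the expected number of unpaired entries (missed or false) is at most $\eta B$, and every pair satisfies
\begin{equation}
|x_{\rm rec}-x_{\rm key}|\le K_\eta\sigma,\qquad C(h_{\rm rec},h_{\rm key})\ge1-K_\eta\sigma^2.
\end{equation}
{\rm(b)} Suppose $\rho>4/p$. For every $M$ there is a $K$ such that, for all $\sigma>0$, all $0<\eta<1/2$ and all analyses returning at most $MB$ templates,
\begin{equation}
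\fl\limsup_{B\to\infty}\frac1B\,\E\,\#\{y\in\Pi_B:\ C(h_y,u)\ge1-\eta\mbox{ for some returned }u\}\le\frac{K}{\ln(1/\eta)}.
\end{equation}
\end{theorem}

The proof starts with single binaries, continues with noiseless overlapping binaries, and then adds the noise. Below, $K$ and $c$ denote positive constants that may change from line to line but never depend on $B$ or $\sigma$. Until the last two steps we take $\lambda$ to be constant on the cubes of a dyadic grid of side $\delta_0$. When we vary $\rho$, we scale $\lambda$.

\topic{Single binaries}
Let $J_x:\mathbb{R}^p\to\cH$ be the derivative of $h_x$, and let $T_x$ be its range. Let $S_x$ be the two-dimensional complex space obtained by varying $a_\pm$. We call $\sin\theta\,(\cos\phi,\sin\phi)$ the Doppler vector. We call $x$ regular if $\sin2\theta\ne0$, $a_+a_-\ne0$, and the constant and leading coefficients of $g$ are non-zero. Almost every $x$ is regular, and then $S_x\subset T_x$.

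\begin{lemma}\label{single}
{\rm(i)} Take finitely many sources with distinct Doppler vectors, and for each a non-zero linear combination of its waveform and its parameter derivatives of any order. These vectors are linearly independent.

\noindent{\rm(ii)} If $x$ is regular, $J_x$ has rank $p$. If $x'$ is also regular and $S_{x'}\subset T_x$, then $x$ and $x'$ have the same $(\nu,\dot\nu,\theta,\phi)$.

\noindent{\rm(iii)} For almost every $(x_1,x_2,x_3)$, there are no non-zero $u_i\in T_{x_i}$ such that $\det(u_i(t),u_j(t))\equiv0$ for all $i,j$.
\end{lemma}

\begin{pf}
(i) A component of a relation has the form $\sum_jf_j\rme^{G_j}=0$, where $G_j$ is $\rmi$ times a Doppler phase and $f_j$ is entire of finite order in $t$. Take a shortest non-trivial relation with meromorphic coefficients of finite order. Dividing by $f_1\rme^{G_1}$ and differentiating gives a shorter relation, which must be trivial. Hence $(f_2/f_1)\rme^{G_2-G_1}$ is constant. This is impossible, because the exponential of a non-constant sinusoid has infinite order.

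(ii) Apart from the factors $9\rme^{\rmi\Phi}$ and $z^{-4}\rme^{\rmi\Phi}$, a tangent vector has components
\begin{equation}\label{tangent}
\delta g(w)+\rmi\,\delta\Phi\,g(w),\qquad\delta g(-3w)+\rmi\,\delta\Phi\,g(-3w).
\end{equation}
Here $\delta g$ has degree at most four, and $\rmi\,\delta\Phi=\alpha(t)+\alpha_+w+\alpha_-/w$ with $\alpha(t)=2\pi\rmi t\,\delta\nu+\pi\rmi t^2\delta\dot\nu$. The map $(\delta\theta,\delta\phi)\mapsto(\alpha_+,\alpha_-)$ has determinant proportional to $\sin2\theta$. The functions $t$ and $w$ are algebraically independent.

If the first component is a polynomial in $w$ of degree at most four, then $\alpha=0$, and its $w^5$ and $w^{-1}$ terms give $\alpha_\pm=0$. This holds even for complex variations. The derivatives along $\nu,\theta,\phi$ (and $\dot\nu$) are thus complex-linearly independent modulo $S_x$. So $J_x$ has rank $p$, and $S_x$ is the largest complex subspace of $T_x$.

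It follows that $S_{x'}\subset T_x$ implies $S_{x'}=S_x$, and the Doppler vectors agree by (i). The zero-free function $\rme^{\rmi(\Phi'-\Phi)}$ is then rational in $w$, and so is a multiple of a power of $w$. Both planes of quartics~\eref{quartic} contain an element that is non-zero at $w=0$, so this power is zero. Hence $\nu'=\nu$, $\dot\nu'=\dot\nu$, and the planes coincide.

The two roots appearing in~\eref{quartic} are the stereographic coordinates of the sky position and its antipode. Four fourth powers with distinct roots are independent, by the Vandermonde determinant. The planes of two different sky axes therefore meet only in zero. Finally, the antipode is excluded because it reverses the Doppler vector.

(iii) The ratio of the second component in~\eref{tangent} to the first is a rational function of $(t,w)$, and it is the same for parallel vectors. Put $\chi=g'(0)/g(0)$, which is a non-constant analytic function of $x$.

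If $\alpha\ne0$, the limit of the ratio as $t\to\infty$ at fixed $w$ is $g(-3w)/g(w)=1-4\chi w+O(w^2)$. If $\alpha=0$ but the sky position varies, then $\alpha_-\ne0$ because the variation is real. Expanding~\eref{tangent} at $w=0$ again gives $1-4\chi w+O(w^2)$. Thus the ratio determines $\chi$ whenever $\delta\Phi\ne0$.

If $\delta\Phi=0$, then $\delta g$ lies in the plane~\eref{quartic} and the ratio is $\delta g(-3w)/\delta g(w)$. A rational function invariant under $w\mapsto-3w$ is constant. The ratio therefore determines $\delta g$ up to scale, and hence the sky axis.

Two of any three vectors fall in the same class, $\delta\Phi\ne0$ or $\delta\Phi=0$. The corresponding sources share $\chi$ or a sky axis, which happens only on a null set.
\end{pf}

Integration by parts bounds the $k$th Fourier coefficients of $h_x$ and $J_x$ by $K/(1+|k-\nu|)$. Since $\phi_0$ is uniform, the coefficients $Y_k\in\mathbb{R}^4$ satisfy
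\begin{equation}\label{leak}
\E|Y_k|^2\le K\int_0^B\frac{\rmd\nu}{(1+|k-\nu|)^2}.
\end{equation}
By the same estimate, $Y_k(\Pi)$ exists in mean square for the infinite catalogue. The mean power that crosses the band edges, in either direction, is $O(\ln B)$.

\topic{The Fisher matrix of overlapping binaries}
For a catalogue $\Pi$, let $V(\Pi)$ be the closed span of the $T_y$ with $y\in\Pi$. Let $Q$ be the orthogonal projector onto $V$, and let $P=1-Q$. Then
\begin{equation}
F_x=J_x^{\rm T}P(\Pi)J_x
\end{equation}
is the Fisher matrix, at unit noise, of an extra source $x$ after marginalising over all the others.

For a finite catalogue, let $J$ collect all the $J_y$, and put $\Gamma=J^{\rm T}J$ and $R_\epsilon=\epsilon(\epsilon+JJ^{\rm T})^{-1}$. Both $P$ and $R_\epsilon$ decrease when sources are added. This defines $R_\epsilon(\Pi)$ as a strong limit, and $R_\epsilon\downarrow P$ as $\epsilon\downarrow0$.

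We write $\tau(A)=\E\sum_j(e_{0,j}|Ae_{0,j})$ for the trace per bin, so that $\tau(1)=4$. For $A=Q$ or $R_\epsilon$, monotone convergence and invariance under frequency shifts give
\begin{equation}\label{bulk}
\frac1B\sum_{0\le k<B}\sum_j\E\|(A(\Pi_B)-A(\Pi))e_{k,j}\|^2\to0.
\end{equation}
As $\E\tr Q(\Pi_B)\le p\rho B$, it follows that $\tau(Q)\le p\rho$.

We use two standard facts about a Poisson process with intensity measure $\Lambda$~\cite{last}. The Mecke formula is $\E\sum_{y\in\Pi}f(y,\Pi-y)=\int\E f(y,\Pi)\,\Lambda(\rmd y)$, and it extends to tuples of distinct points. The Poincar\'e inequality is ${\rm Var}\,f\le\int\E[f(\Pi+y)-f(\Pi)]^2\Lambda(\rmd y)$.

\begin{proposition}\label{dich}
If $\rho>4/p$, then $P=0$ almost surely. If $\rho<4/p$, then almost surely:

\noindent{\rm(i)} $F_x>0$ for almost every $x$;

\noindent{\rm(ii)} for almost every $(y_1,\dots,y_k)$, $P$ is injective on the span of the first and second derivatives of $h_{y_1},\dots,h_{y_k}$;

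\noindent{\rm(iii)} $\bigcap_SV(\Pi\setminus S)=\{0\}$, where $S$ runs over finite sets.
\end{proposition}

\begin{pf}
Let $U$ be the closed subspace of those fixed vectors that lie in $V(\Pi)$ almost surely. Let $\mathsf{L}_y$ be either $J_y$ or the matrix of the derivatives in (ii). We first show that, for almost every $y$,
\begin{equation}\label{stat}
V(\Pi)\cap{\rm range}\,\mathsf{L}_y\subset U\quad\mbox{almost surely}.
\end{equation}
By analyticity, the rank of $P\mathsf{L}_y$ takes its maximal value for almost every $y$. This maximum is invariant under frequency shifts of $\Pi$, so it is almost surely constant by ergodicity. For almost every fixed $y$, the kernel of $P\mathsf{L}_y$ therefore has almost surely constant dimension. By the Mecke formula, adding a source at almost any location preserves this dimension. Adding a source can only enlarge the kernel, so the kernel is unchanged. The Poincar\'e inequality, applied to the entries of its projector, shows that the kernel is deterministic. This proves~\eref{stat}.

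If $U=\cH$, then $P=0$ and $4=\tau(Q)\le p\rho$.

Suppose instead that $0\ne v\perp U$. The symmetries of $\Pi$ make $U$ invariant under multiplication by constant phases and by $\rme^{2\pi\rmi kt}$. Hence $v(t)^\dagger u(t)=0$ almost everywhere, for each $u\in U$. Any two analytic elements of $U$ are then parallel on a set of positive measure, and so everywhere. Lemma~\ref{single}(iii) gives $T_x\cap U=\{0\}$ for almost every $x$, and~\eref{stat} gives (i).

By the Mecke formula, almost surely $T_y\cap V(\Pi-y)=\{0\}$ and $U\subset V(\Pi-y)$ for every $y\in\Pi$. Project each $T_y$ orthogonally to $U$ and to all the tangent spaces of lower frequency. The resulting spaces have dimension $p$, are mutually orthogonal, and lie in $V\ominus U$. By shift invariance, the mean trace that sources in bin $k$ contribute to bin $0$ equals the mean trace that sources in bin $0$ contribute to bin $-k$. The sum of these spaces thus has trace $p\rho$ per bin. If $Q_U$ projects onto $U$, we obtain
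\[
\tau(Q_U)+p\rho\le\tau(Q)\le\min(4,p\rho).
\]
So $p\rho\le4$ and $\tau(Q_U)=0$, whence $U=\{0\}$ by shift invariance. Now~\eref{stat} gives (ii). The space in (iii) is deterministic by Kolmogorov's zero--one law, so it lies in $U$.

The first alternative requires $p\rho\ge4$ and the second requires $p\rho\le4$. This proves the proposition.
\end{pf}

The block of $(\epsilon+\Gamma)^{-1}$ belonging to a source $y$ is $(\epsilon+J_y^{\rm T}R_\epsilon(\Pi_B-y)J_y)^{-1}$, by the Schur complement formula. Since $R_\epsilon(\Pi_B-y)\ge P(\Pi-y)$, the Mecke formula gives
\begin{equation}\label{schur}
\frac1B\E\tr\frac{\epsilon}{\epsilon+\Gamma}\le\kappa(\epsilon)\equiv\int\E\tr\frac{\epsilon}{\epsilon+F_{(0,\xi)}}\,\lambda\,\rmd\xi.
\end{equation}
Also, \eref{bulk}, the leakage estimate and $1-R_\epsilon\le JJ^{\rm T}/\epsilon$ give
\begin{equation}\label{dual}
\frac1B\E\tr\frac{\Gamma}{\epsilon+\Gamma}=\frac1B\E\tr(1-R_\epsilon(\Pi_B))\to4-\tau(R_\epsilon).
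\end{equation}
As $\epsilon\to0$, Proposition~\ref{dich} shows that $\kappa(\epsilon)\to0$ below the threshold and $\tau(R_\epsilon)\to0$ above it. To control clusters and gaps we need rates for these limits. They come from two general estimates.

\begin{lemma}\label{tail}
Let $Z(\Pi)$ be bounded and monotone, and be the limit of its values on finite bands. Suppose that one added source changes it by at most $K$. Take $\rho'>\rho$ if $Z$ is increasing, and $\rho'<\rho$ if it is decreasing. Then, for $u>0$,
\[
{\Pr}_\rho(Z\ge\E_{\rho'}Z+u)\le\exp(-u|\ln(\rho'/\rho)|/K).
\]
\end{lemma}

\begin{pf}
Work in a finite band and put $\vartheta=|\ln(\rho'/\rho)|/K$. The Poisson law tilted by $\rme^{\vartheta Z}$ is stationary for a birth--death process with unit death rate and with birth rate $\lambda\exp(\vartheta[Z(\Pi+x)-Z(\Pi)])$. This rate is at most the intensity at density $\rho'$ in the increasing case, and at least that intensity in the decreasing case. Coupling the two birth--death processes (see also~\cite{georgii}) bounds the tilted mean of $Z$ by $\E_{\rho'}Z$. Convexity in $\vartheta$ then gives $\ln\E_\rho\rme^{\vartheta Z}\le\vartheta\E_{\rho'}Z$. Let the band grow and apply Markov's inequality.
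\end{pf}

\begin{lemma}\label{cartan}
Let $f$ be entire, with $|f(x)|\le K\rme^{K|{\rm Im}\,\nu|}$ whenever all $|\xi_j|\le3$. There is a $K'$, depending only on $K$ and $p$, such that for $L\ge1$ and $x_*\in[0,L]\times\Xi$,
\[
\frac1L\int_{[0,L]\times\Xi}\ln_+\frac1{|f|}\,\rmd x\le K'\left(L+\ln_+\frac1{|f(x_*)|}\right).
\]
\end{lemma}

\begin{pf}
Suppose a holomorphic function of one variable has $|f|\le1$ on the disc of radius 3. Then $-\ln|f|$ is a non-negative harmonic function plus a sum of Green functions. The mean of each term over $[0,1]$ is at most a constant times its value at any point of $[0,1]$. This follows from Harnack's inequality, except for poles near $[0,1]$, where the mean is bounded above and the value is bounded below. Now rescale $\nu$ by $L$, divide $f$ by $K\rme^{3KL}$, and apply this bound to each variable in turn.
\end{pf}

Lemma~\ref{cartan} applies, with deterministic constants, to $\det F_x$ and to $(h_x|R_\epsilon h_x)$.

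\begin{proposition}\label{rates}
If $\rho<4/p$, then $\int_0^1\kappa(\epsilon)\,\rmd\epsilon/\epsilon<\infty$. If $\rho>4/p$, then $\int_0^1\tau(R_\epsilon)\,\rmd\epsilon/\epsilon<\infty$.
\end{proposition}

\begin{pf}
\emph{Below the threshold.} Choose $\rho'>\rho$ and $\gamma>0$ with $\rho'+\gamma<4/p$. For a set $\mathcal{T}$ of $N$ test sources in $[0,L]\times\Xi$, put
\[
Z(\Pi)=\tr\,\epsilon\,(\epsilon+J_{\mathcal{T}}^{\rm T}P(\Pi)J_{\mathcal{T}})^{-1}.
\]
By eigenvalue interlacing, adding a source to $\Pi$ raises $Z$ by between $0$ and $p$.

Suppose that $\Pi$ has density $\rho'$ and that $\mathcal{T}$ is an independent Poisson sample of density $\gamma$. The argument for~\eref{schur}, with Proposition~\ref{dich} at density $\rho'+\gamma$, lets us fix $\epsilon$ so that $\E Z\le\gamma L/32$ for all $L$. By Markov's inequality, for each large $L$ there is then a fixed $\mathcal{T}$ with $N\ge\gamma L/2$ and $\E_{\rho'}Z\le N/4$. Lemma~\ref{tail} gives ${\Pr}_\rho(Z\ge N/2)\le\rme^{-cL}$.

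Comparing diagonal blocks gives $Z\ge\sum_{x\in\mathcal{T}}\tr\epsilon(\epsilon+F_x)^{-1}$. So $Z<N/2$ forces $F_x\ge\epsilon$ for some test source. The least positive integer $L_*$ for which $[0,L_*]\times\Xi$ contains a point with $\det F_x\ge\epsilon^p$ therefore has an exponential tail. By Lemma~\ref{cartan},
\[
\E\int_{[0,1]\times\Xi}\ln_+\frac1{\det F_x}\,\rmd x\le K\E L_*^2<\infty.
\]
The required integral equals $\int\E\ln\det(1+F_x^{-1})\,\lambda\,\rmd\xi$. It is finite because $F_x\le K$.

\emph{Above the threshold.} Let $r(\rho,\ell)$ be $\tau(R_\epsilon)$ at density $\rho$ and $\epsilon=\rme^{-\ell}$. It decreases in both arguments. We claim that, for $\rho$ in a compact range of positive densities, $0<\Delta\le1$ and large $\ell$,
\begin{equation}\label{recur}
r(\rho+\Delta,3\ell)\le\frac K\Delta\,r\,(r+\ell^{-1/2})+K\rme^{-c\Delta\sqrt\ell},\qquad r=r(\rho,\ell).
\end{equation}
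Put $\hat\lambda=\lambda/\rho$ and $f(x)=(h_x|R_{\exp(-3\ell)}(\Pi)h_x)$. Let $a$ be the probability that $f(0,\xi)\ge\rme^{-\ell}$, when $\Pi$ has density $\rho+\Delta$ and $\xi$ is drawn independently from $\hat\lambda$.

In a finite band, consider
\[
G=\ln\frac{\det(1+\rme^{3\ell}\Gamma)}{\det(1+\rme^\ell\Gamma)}=\int_\ell^{3\ell}\tr(1-R_{\exp(-u)})\,\rmd u.
\]
Adding $x$ raises $G$ by $\ln(\det A_{3\ell}/\det A_\ell)$, where $A_u=1+J_x^{\rm T}(\rme^{-u}+JJ^{\rm T})^{-1}J_x$. Since $A_{3\ell}\ge A_\ell$, the ratio of determinants is at least $v^{\rm T}A_{3\ell}v/v^{\rm T}A_\ell v$ for every $v\ne0$. Take $v$ along the amplitude, so that $J_xv=h_x$. The increase is always non-negative, and it is at least $\ell-K$ when $(h_x|R_{\exp(-3\ell)}h_x)\ge\rme^{-\ell}$.

By monotonicity, this event has probability at least $a$ in any finite band with density at most $\rho+\Delta$. Hence $\rmd\E G/\rmd\rho\ge Ba(\ell-K)$ on $[\rho,\rho+\Delta]$. Integrating and using~\eref{dual} gives $\Delta a(\ell-K)\le2\ell r$, so $a\le4r/\Delta$.

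Next put $Z=\int_{[0,L]\times\Xi}f\hat\lambda\,\rmd x$, with $L=c\ell$. It has three properties.

First, $cL\,r(\cdot,3\ell)\le\E Z\le KL\,r(\cdot,3\ell)$ at any density. The mean of $R_\epsilon$ commutes with phase and frequency shifts, so it is multiplication by a matrix $\bar R(t)\ge0$. Then $\tau(R_\epsilon)=2\int\tr\bar R\,\rmd t$ and $\E Z=L\int\tr(\bar R\mathsf{M})\,\rmd t$, where $\mathsf{M}(t)=\int h_xh_x^\dagger\hat\lambda\,\rmd\xi$. The matrix $\mathsf{M}$ is continuous. It is positive definite, because $w\ne-3w$ and the $g$ from an open set of $\xi$ span all quartics.

Second, $Z$ is decreasing, and one source changes it by at most $K$. Indeed, $R_\epsilon$ drops by an operator of rank at most $p$ and norm at most one, and $\int(u|h_x)^2\rmd\nu\le K\|u\|^2$ by Plancherel's theorem. Lemma~\ref{tail} gives ${\Pr}_{\rho+\Delta}(Z/L>Kr+\ell^{-1/2})\le\rme^{-c\Delta\sqrt\ell}$.

Third, if $Z/L\ge\rme^{-L}$, then $f\ge\rme^{-L}$ somewhere. For $L/\ell$ small enough, Lemma~\ref{cartan} and Markov's inequality then give $f\ge\rme^{-\ell}$ on at least half of $[0,L]\times\Xi$, weighted by $\hat\lambda$. So ${\Pr}_{\rho+\Delta}(Z/L\ge\rme^{-L})\le2a$.

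Since $Z\le KL$, these facts give
\[
\E_{\rho+\Delta}Z/L\le\rme^{-L}+2a(Kr+\ell^{-1/2})+K\rme^{-c\Delta\sqrt\ell},
\]
which proves~\eref{recur}.

Now start from a density $\rho_0\in(4/p,\rho)$ with $\rho-\rho_0\le1$. Iterate~\eref{recur} with $\ell_k=3^k\ell_0$ and $\Delta_k=(\rho-\rho_0)(2/3)^k/3$, and call the successive values $r_k$. Choose $\eta$ small and then $\ell_0$ large. Proposition~\ref{dich} gives $r_0\le\eta$. If $r_k\le\eta4^{-k}$, then each term on the right of~\eref{recur} is at most $\eta4^{-k}/8$, because $3/2<\sqrt3$. By induction $r(\rho,3^k\ell_0)\le\eta4^{-k}$, and so $\int_0^\infty r(\rho,\ell)\,\rmd\ell<\infty$.
\end{pf}

\topic{False sources}
We next show that $V(\Pi)$ contains no false source.

\begin{proposition}\label{ghost}
Let $\rho<4/p$. Almost surely, every regular $x$ with $S_x\subset V(\Pi)$ has the same $(\nu,\dot\nu,\theta,\phi)$ as some member of $\Pi$.
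\end{proposition}

\begin{pf}
For each $y\in\Pi$ we have $V(\Pi)=T_y\oplus V(\Pi-y)$. So each $u\in V(\Pi)$ has a component $u_y\in T_y$ that depends continuously on $u$. For finite $S$, the vector $u-\sum_{y\in S}u_y$ lies in $V(\Pi\setminus S)$. This is clear for finite sums of tangent vectors and extends by continuity. By Proposition~\ref{dich}(iii), a vector with only finitely many non-zero components equals their sum.

We claim that, almost surely, no waveform $h_x\in V(\Pi)$ with $x\in\mathbb{R}^p$ has $p+1$ or more non-zero components. By the Mecke formula it suffices to fix a projector $P$ that satisfies Proposition~\ref{dich}(ii), and to show that the equation
\begin{equation}\label{incidence}
P\Bigl(h_x-\sum_{i=1}^{p+1}J_{y_i}v_i\Bigr)=0,\qquad J_{y_i}v_i\ne0\mbox{ for all }i,
\end{equation}
is soluble only for a null set of $y=(y_1,\dots,y_{p+1})$.

The solutions $(x,y,v)$ are the zeros of a real analytic function on an open set, and so form a countable union of analytic manifolds~\cite{krantz}. If their projection to $y$ were not null, Sard's theorem would give a smooth solution $x(y),v(y)$ on an open set. Shrink this set so that $x(y)$ has constant rank, the $y_i$ are regular with distinct Doppler vectors, and $P$ is injective on the span of their first and second derivatives. This is possible because the last condition holds off a proper analytic subset.

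A level set of $x(y)$ has codimension at most $p$. Differentiate~\eref{incidence} along it. Injectivity and Lemma~\ref{single}(i) show that each non-zero vector $J_{y_i}v_i$ is locally constant there. By Lemma~\ref{single}(i) again, so is each Doppler vector, and hence each longitude $\phi_i$. The level set then has codimension at least $p+1$. This contradiction proves the claim.

Every element of $S_x$ is a waveform, so it is a finite sum of tangent vectors. By Lemma~\ref{single}(i), it lies in the one $T_y$ whose Doppler vector is that of $x$. Lemma~\ref{single}(ii) finishes the proof.
\end{pf}

\topic{Noise}
Let $\hat Y=\E[Y|d_\sigma]$, and define
\[
m(\sigma)=\frac{\E\|\hat Y-Y\|^2}{B\sigma^2},\qquad I_B(\sigma)=\frac{I(Y;d_\sigma)}B,
\]
where $I$ is mutual information. The I-MMSE identity~\cite{guo,zakai} for a signal of finite mean energy in white noise reads
\begin{equation}\label{immse}
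I_B(\sigma)=\int_\sigma^\infty m(u)\,\frac{\rmd u}u.
\end{equation}
For dyadic $\delta\le\delta_0$, divide parameter space into cubic cells of side $\delta$. Let $q_\delta$ list the number of sources in each cell. We write $m(\sigma|\delta)$ for the normalised error when $q_\delta$ is also given. The identity~\eref{immse} holds conditionally as well.

The Poisson counts have entropy $H(q_\delta)\le B[p\rho\ln(1/\delta)+K]$. Given $q_\delta$ the sources are independent, so $I(Y;d_\sigma|q_\delta)\le KB\delta^2/\sigma^2$. Take $\delta\in(\sigma/2,\sigma]$, and note that $u^2m(u)$ increases with $u$. This gives
\begin{equation}\label{upper}
m(\sigma)/2\le I_B(\sigma)\le p\rho\ln(1/\sigma)+K,\qquad\sigma\le\delta_0.
\end{equation}
The matching lower bound is a form of the van Trees inequality~\cite{gill}, in which we keep track of the remainder.

\begin{lemma}\label{trees}
Let $v=\sigma/\delta\le1$, $\epsilon=K\sqrt v$ and $\underline m=B^{-1}\E\tr\Gamma(\epsilon+\Gamma)^{-1}-Kv^{1/4}$, with $K$ large enough. Then $m(\sigma)\ge m(\sigma|\delta)\ge\underline m$, and
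\begin{equation}\label{proj}
\E\|\hat Y-Y-\sigma Q(\Pi_B)n\|^2\le2B\sigma^2\,[m(\sigma)+p\rho-2\underline m].
\end{equation}
\end{lemma}

\begin{pf}
Given $q_\delta$, the coordinates of the sources are independent and uniform on intervals of length $\delta$. Put $b=\delta/\lceil v^{-1/2}\rceil$. The functions $\cos^2(\pi(u-jb)/2b)$ on $|u-jb|\le b$ sum to one. They express each uniform law as a mixture of bumps, each with Fisher information $\pi^2/b^2$, and two half bumps of total weight $b/\delta$.

Reveal the mixture component of every coordinate. Reveal a source exactly if any of its coordinates belongs to a half bump. We condition on all this information. Let $J$ refer to the remaining sources, let $\bar J$ be its mean, and put $\bar\Gamma=\bar J^{\rm T}\bar J$.

The score is $\varsigma=\nabla\ln({\rm prior})+J^{\rm T}n/\sigma$. Independence of the sources gives
\[
\sigma^2\E\varsigma\varsigma^{\rm T}\le\bar\Gamma+Kb^2+\pi^2\sigma^2/b^2\le\bar\Gamma+\epsilon.
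\]
For any estimator $\tilde Y$ based on the data and the revealed information, integration by parts gives $\E(\tilde Y-Y)\varsigma^{\rm T}=\bar J$.

Set $W=\sigma^2\bar J(\epsilon+\bar\Gamma)^{-1}\varsigma$ and $D=\tr\bar\Gamma(\epsilon+\bar\Gamma)^{-1}$. Then $\E\|W\|^2\le\sigma^2D$ and $\E(\tilde Y-Y|W)=\sigma^2D$. Since $QJ=J$, we also have $\E(\sigma Qn|W)=\sigma^2D$. Therefore
\begin{eqnarray*}
0\le\E\|\tilde Y-Y-W\|^2\le\E\|\tilde Y-Y\|^2-\sigma^2D,\\
\E\|W-\sigma Qn\|^2\le\sigma^2(\E\tr Q-D).
\end{eqnarray*}
Both assertions follow once we show that the unconditional mean of $D$ is at least $B\underline m$.

The function $u^2/(\epsilon+u^2)$ has Lipschitz constant at most $\epsilon^{-1/2}$. By Mirsky's inequality, the singular values of $J$ and $\bar J$ differ in total by at most the trace norm of $J-\bar J$, which is at most $Kb$ per source. Replacing $\bar J$ by $J$ thus changes $\E D$ by at most $KBb/\sqrt\epsilon$. Restoring the revealed sources changes it by at most $KBb/\delta$, by interlacing. Both changes are $O(Bv^{1/4})$.
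\end{pf}

For $\rho<4/p$, \eref{schur} and Proposition~\ref{rates} give
\begin{equation}\label{omega}
\underline m\ge p\rho-\omega(v),\qquad\bar\omega(v)\equiv\int_0^v\omega(u)\frac{\rmd u}u<\infty,
\end{equation}
where $\omega(v)=\kappa(K\sqrt v)+Kv^{1/4}$ is independent of $B$ and tends to zero with $v$.

\topic{Uniqueness of the catalogue}
We can now exclude distant catalogues that fit the data equally well.

\begin{proposition}\label{unique}
If $\rho<4/p$ and $\delta$ is fixed, then $H(q_\delta|d_s)/B\to0$ along every sequence with $s\to0$ and $B\to\infty$.
\end{proposition}

\begin{pf}
Draw $\Pi_B'$ from the posterior given $d_s$, conditionally independently of $\Pi_B$. Use primes for the quantities built from it. By~\eref{upper},
\begin{equation}\label{sameY}
\E\|Y-Y'\|^2/B=2s^2m(s)\to0.
\end{equation}

We first show that the two catalogues have nearly the same tangent space. Fix $\eta>0$ and choose $\sigma_1\le\delta_0$ with $\omega(\sigma_1/\delta_0)\le\eta$. By~\eref{immse} and~\eref{upper} there is a $\sigma_2>0$, independent of $B$, such that $m(\sigma)\le p\rho+\eta$ for some $\sigma\in[\sigma_2,\sigma_1]$. Form $d_\sigma=d_s+\sigma'\tilde n$, with fresh noise $\tilde n$ and $\sigma'^2=\sigma^2-s^2$.

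By~\eref{proj} with $\delta=\delta_0$, both $\hat Y-Y-Q(d_\sigma-Y)$ and $\hat Y-Y'-Q'(d_\sigma-Y')$ have mean square at most $6\eta B\sigma^2$. Their difference is
\[
(Y'-Y)-Q(d_s-Y)+Q'(d_s-Y')-\sigma'(Q-Q')\tilde n.
\]
The first three terms have mean square $o(B)$ as $s\to0$. Since $\eta$ is arbitrary,
\begin{equation}\label{sameQ}
\E\tr(Q-Q')^2/B\to0.
\end{equation}

Extend both catalogues outside the band by the same independent Poisson sample. Shift both by $-k$, with $k$ uniform in $\{0,\dots,B-1\}$. This gives couplings of two copies of $\Pi$. The marginals are fixed, so every subsequence has a further subsequence that converges weakly. Along it, $\E f_1(\Pi)f_2(\Pi')$ converges for all square-integrable $f_1,f_2$, as one sees by approximating them with bounded continuous functions.

Any limit coupling is invariant under integer shifts. By~\eref{bulk}, \eref{sameY} and~\eref{sameQ}, it satisfies $V(\Pi)=V(\Pi')$ and $Y_k(\Pi)=Y_k(\Pi')$ for all $k$. Proposition~\ref{ghost}, applied to each marginal, shows that $\Pi$ and $\Pi'$ have the same values of $(\nu,\dot\nu,\theta,\phi)$.

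It remains to compare the amplitudes. Let $\mathbf{a}$ and $\mathbf{a}'$ list the $a_\pm$ of the sources with $0\le\nu<L$. Let $\mathsf{S}$ be the common linear map from these amplitudes to the summed signal. Let $Y^{[L]}$ be the common total signal in bins $0,\dots,L-1$, and put $\hat{\mathbf{a}}=(\epsilon+\mathsf{S}^{\rm T}\mathsf{S})^{-1}\mathsf{S}^{\rm T}Y^{[L]}$. Given $\mathsf{S}$, the amplitudes of different sources in $\Pi$ are bounded, independent and of mean zero. The leakage estimate then gives
\[
\E|\hat{\mathbf{a}}-\mathbf{a}|^2\le K\E\tr\epsilon(\epsilon+\mathsf{S}^{\rm T}\mathsf{S})^{-1}+K\epsilon^{-1}\ln L,
\]
and the same bound holds for $\mathbf{a}'$.

Divide by $L$, let $L\to\infty$, and then let $\epsilon\to0$. The right side tends to zero by the argument for~\eref{schur}, because $P$ is injective on $S_x\subset T_x$. By stationarity, $\E|\mathbf{a}-\mathbf{a}'|^2/L$ does not depend on the integer $L$, so it vanishes. Thus $\Pi=\Pi'$ in every limit coupling.

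Let $q^k$ be the part of $q_\delta$ in bin $k$, and let $D_k$ be the indicator that it differs between $\Pi_B$ and $\Pi_B'$. We have shown that $B^{-1}\sum_k\E D_k\to0$. Using $\Pi_B'$ as a guess for $\Pi_B$ gives
\[
H(q_\delta|d_s)\le\sum_k\left(H(D_k)+\E\left[D_k\ln\frac1{\Pr(q^k)}\right]\right).
\]
Each $q^k$ has the same fixed law of finite entropy, so the right side is $o(B)$.
\end{pf}

\topic{Recovery below the limit}
We now prove Theorem~\ref{main}(a). By Riemann integrability there are $\gamma>0$ and a dyadic step intensity $\lambda'$, independent of $\phi_0$, with $\lambda\le(1-\gamma)\lambda'$ and $\rho'=\int\lambda'<4/p$. The analyst injects simulated sources of intensity $\lambda'-\lambda$ into the data. We apply the preceding results to the combined catalogue.

Put $X_B(\sigma)=I_B(\sigma)-p\rho'\ln(1/\sigma)$. By~\eref{immse} and~\eref{omega}, $X_B(\sigma)-\bar\omega(\sigma/\delta_0)$ increases as $\sigma$ decreases from $\delta_0$. It is bounded uniformly in $B$, by~\eref{upper} and $I_B\ge0$. Helly's theorem gives a sequence $B\to\infty$ along which $X_B$ converges pointwise to a function $X$ with a finite limit $X(0+)$.

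For $s<\sigma\le\delta$, the chain rule for information and~\eref{immse} give
\begin{eqnarray*}
\frac{H(q_\delta|d_\sigma)-H(q_\delta|d_s)}B&=\int_s^\sigma[m(u)-m(u|\delta)]\frac{\rmd u}u\\
&\le X_B(s)-X_B(\sigma)+\bar\omega(\sigma/\delta).
\end{eqnarray*}
Let $B\to\infty$ along the sequence, and then let $s\to0$. Proposition~\ref{unique} yields
\[
\limsup H(q_\delta|d_\sigma)/B\le X(0+)-X(\sigma)+\bar\omega(\sigma/\delta).
\]
Choose $K_\eta\ge2$ with $\bar\omega(2/K_\eta)\le\eta^2/3$, and take a dyadic $\delta\in(K_\eta\sigma/2,K_\eta\sigma]$. For each sufficiently small $\sigma$, we then have $H(q_\delta|d_\sigma)\le\eta^2B$ for all large $B$ in the sequence.

The analyst lists all count vectors whose posterior probability, given $d_\sigma$ alone, is at least $\rme^{-\eta B}$. The list has at most $\rme^{\eta B}$ members. By Markov's inequality it contains $q_\delta$ with probability at least $1-\eta$. Call a member acceptable if it has at most $(\rho'+\eta)B$ sources and, in every cell, at least as many sources as were injected there. The analyst picks an acceptable $\hat q$, subtracts the injections, and reports the cell centres with the remaining multiplicities. If there is no acceptable member, the analyst reports nothing.

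Condition on the combined catalogue and the data. Each source is then an injection with probability at least $\gamma$, independently of the others. A member that leaves empty $N$ of the singly occupied cells of $q_\delta$ is therefore acceptable with probability at most $\rme^{-\gamma N}$. By a union bound, with probability at least $1-\rme^{-\eta B}$, every acceptable member has $N\le2\eta B/\gamma$.

The expected number of sources that share a cell is at most $KB\delta^p$. With probability tending to one, the total number of sources is within $\eta B$ of $\rho'B$. In that case $\hat q$ has at most $2\eta B$ more false entries than missed ones, and $q_\delta$ is acceptable whenever it is listed. The exceptional events have probability at most $\eta+o(1)$ and contribute at most $K\eta B+o(B)$ expected errors. Pairing sources within cells thus leaves an expected number of unpaired entries of at most $K(\eta/\gamma+\delta^p)B+o(B)$.

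To treat an arbitrary width $B_0$, take $B\gg B_0$ in the sequence. Shift the data into one of $\lfloor B/B_0\rfloor$ disjoint slots of width $B_0$, chosen uniformly at random. Fill the rest of the large band with simulated sources. The result has the law just analysed, whichever slot was chosen. The expected number of errors per bin in that slot is therefore at most twice the bound above.

Paired sources differ by at most $K\delta$ in their parameters. The normalised waveform $h_x/\|h_x\|$ is uniformly Lipschitz, so their correlation is at least $1-K\delta^2$. Renaming $\eta$ and $K_\eta$ proves part (a).\hfill$\square$

\topic{Saturation above the limit}
For Theorem~\ref{main}(b), choose $\gamma>0$ and a dyadic step intensity $\lambda_0\le(1-\gamma)\lambda$, independent of $\phi_0$, with $\int\lambda_0>4/p$. Split the key into independent Poisson parts $\Pi^0$ and $\Pi^1$, of intensities $\lambda_0$ and $\lambda-\lambda_0$. We show that $\Pi^0$ alone nearly exhausts the capacity of the data.

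Apply Lemma~\ref{trees} to $\Pi^0$ with $\delta=\delta_0$. Together with~\eref{dual}, \eref{immse}, Proposition~\ref{rates} and Fatou's lemma, it gives
\[
\liminf_{B\to\infty}I(\Pi^0;d_\sigma|\Pi^1)/B\ge4\ln(1/\sigma)-K,\qquad\sigma\le\delta_0.
\]
The capacity of a Gaussian channel and~\eref{leak} give
\[
I(\Pi^0,\Pi^1;d_\sigma)\le\sum_k2\ln\left(1+\frac{\E|Y_k|^2}{4\sigma^2}\right)\le B[4\ln(1/\sigma)+K]+o(B).
\]
Subtracting, we find
\begin{equation}\label{bounded}
\limsup_{B\to\infty}I(\Pi^1;d_\sigma)/B\le K.
\end{equation}
The constant does not depend on $\sigma$, and the bound extends to $\sigma>\delta_0$ by monotonicity.

For a template $u$, let $\mathcal{N}_u=\{x:C(h_x,u)\ge1-\eta\}$. We may assume $\eta<1/8$, since the other cases follow by enlarging $K$. Any two points of $\mathcal{N}_u$ have mutual correlation at least $1-4\eta$. Their frequencies are thus within $K$ bins of each other, by the decay of Fourier coefficients. They also satisfy
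\[
\|h_x\|^2\|h_{x'}\|^2-(h_x|h_{x'})^2\le K\eta.
\]
The left side is a non-zero real analytic function, invariant under a common frequency shift. On a compact box, the set where such a function is at most $K\eta$ in modulus has measure at most $K\eta^c$; this is a standard consequence of Weierstrass preparation. Applying it to $\mathcal{N}_u\times\mathcal{N}_u$ shows that $\mathcal{N}_u$ has measure at most $K\eta^c$, with a smaller $c$, uniformly in $u$.

The union $\mathcal{N}$ of these sets over the returned templates therefore has intensity measure at most $KMB\eta^c$. We use the variational inequality $\E f\le I+\ln\E_0\rme^f$, where $\E_0$ treats $\Pi^1$ as independent of the data. For $\vartheta>0$ it gives
\[
\vartheta\,\E\,\#(\Pi^1\cap\mathcal{N})\le I(\Pi^1;d_\sigma)+(\rme^\vartheta-1)KMB\eta^c.
\]
Given the key and the data, each source belongs to $\Pi^1$ with probability at least $\gamma$. Hence $\E\,\#(\Pi^1\cap\mathcal{N})\ge\gamma\,\E\,\#(\Pi_B\cap\mathcal{N})$. Taking $\vartheta=c\ln(1/\eta)$ and using~\eref{bounded} proves part (b).\hfill$\square$

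\section{Conclusions}

In the model~\eref{wave}, the confusion limit is $4/7$ binaries per bin for the seven parameters of MLDC1, and $1/2$ when the frequency derivative is fitted. The first value is more than twice the density recovered in Challenge 1.1.5, and it exceeds the injected density of $0.35$. Below the limit, a sufficiently high SNR lets us replace a 95\% correlation for the sum by any prescribed correlation short of one for nearly every source. The parameter errors then have the same $1/{\rm SNR}$ scaling as for an isolated binary. Above the limit, the marginalised Fisher matrix of a source tends to zero as the band grows, and no SNR restores accurate recovery.

The result also bears on how challenges are assessed. Equation~\eref{sameY} holds at every density, so at high SNR a posterior draw reproduces the summed signal on both sides of the transition. The summed correlation therefore cannot show whether the sources have been resolved.

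The theorem has a limited scope. It assumes known Gaussian noise and an exact waveform model, with the low-frequency response and the Doppler amplitude frozen across the band. The limit of a wide band is taken within this model, and the case $\rho=4/p$ is left open. The required SNR is independent of the number of sources, but the proof does not give its value, and the list used in the analysis may be exponentially long. We therefore make no claim about performance on the MLDC1 data or at the SNRs of the real Galaxy. Finding the attainable density at a given SNR, and a practical algorithm that approaches it, are the natural next problems.

\section*{References}
\begin{thebibliography}{99}
\bibitem{mldc} Arnaud K A \etal 2007 Report on the first round of the Mock LISA Data Challenges {\it Class. Quantum Grav.} {\bf 24} S529
\bibitem{cc07} Crowder J and Cornish N J 2007 {\it Phys. Rev.} D {\bf 75} 043008 (astro-ph/0611546)
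\bibitem{cc04} Crowder J and Cornish N J 2004 {\it Phys. Rev.} D {\bf 70} 082004 (gr-qc/0404129)
\bibitem{robson} Robson T and Cornish N J 2017 arXiv:1705.09421
\bibitem{glass} Littenberg T B and Cornish N J 2023 {\it Phys. Rev.} D {\bf 107} 063004
\bibitem{strub} Strub S H \etal 2024 {\it Phys. Rev.} D {\bf 110} 024005
\bibitem{erebor} Katz M L \etal 2025 {\it Phys. Rev.} D {\bf 111} 024060
\bibitem{deng} Deng S \etal 2025 {\it Phys. Rev.} D {\bf 111} 103014
\bibitem{slotflow} Houba N and Renzini A 2026 arXiv:2612.30837
\bibitem{cornish03} Cornish N J 2003 Gravitational wave confusion noise, gr-qc/0304020
\bibitem{candes} Cand\`es E J and Fernandez-Granda C 2014 {\it Commun. Pure Appl. Math.} {\bf 67} 906
\bibitem{wu} Wu Y and Verd\'u S 2012 {\it IEEE Trans. Inf. Theory} {\bf 58} 6241
\bibitem{blomenhofer} Taveira Blomenhofer A and Casarotti A 2023 Nondefectivity of invariant secant varieties, arXiv:2312.12335
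\bibitem{chiantini} Chiantini L and Ciliberto C 2002 {\it Trans. Am. Math. Soc.} {\bf 354} 151
\bibitem{massarenti} Massarenti A and Mella M 2022 Bronowski's conjecture and the identifiability of projective varieties, arXiv:2210.13524
\bibitem{hochman} Hochman M and Shmerkin P 2012 {\it Ann. Math.} {\bf 175} 1001
\bibitem{montanari} Montanari A 2008 {\it Eur. Trans. Telecommun.} {\bf 19} 385
\bibitem{cutler} Cutler C 1998 {\it Phys. Rev.} D {\bf 57} 7089
\bibitem{last} Last G and Penrose M 2017 {\it Lectures on the Poisson Process} (Cambridge: Cambridge University Press) chapters 4 and 18
\bibitem{georgii} Georgii H-O and K\"uneth T 1997 {\it J. Appl. Probab.} {\bf 34} 868
\bibitem{krantz} Krantz S G and Parks H R 2002 {\it A Primer of Real Analytic Functions} 2nd edn (Boston: Birkh\"auser)
\bibitem{guo} Guo D, Shamai S and Verd\'u S 2005 {\it IEEE Trans. Inf. Theory} {\bf 51} 1261
\bibitem{zakai} Zakai M 2005 {\it IEEE Trans. Inf. Theory} {\bf 51} 3017
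\bibitem{gill} Gill R D and Levit B Y 1995 {\it Bernoulli} {\bf 1} 59
\end{thebibliography}

\end{document}
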